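\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{The existence problem for moment Lyapunov exponents of the nonlinear stochastic heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the stochastic heat equation with a Lipschitz noise coefficient $\sigma$, the growth of moments is described by upper and lower Lyapunov exponents. We show that the two can differ at every order $q>1$, even when $\sigma$ is arbitrarily close to a linear function. When $\sigma(z)/z$ is slowly varying and bounded away from zero, we determine the moments up to a factor $e^{o(t)}$ and give a necessary and sufficient condition for the Lyapunov exponent of a given order to exist. The exponents exist either for all orders $q>1$ or for at most finitely many. In the first case we compute them.
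\end{abstract}

\section{Introduction}

The stochastic heat equation
\begin{equation}\label{she}
\partial_t u=\tfrac12\,\partial_x^2u+\sigma(u)\,\dot W,\qquad t>0,\ x\in\R,
\end{equation}
where $\dot W$ is space-time white noise, is a standard model of intermittency. The linear case $\sigma(z)=\ell z$ is the parabolic Anderson model. For this model, started from a positive constant, the \textit{moment Lyapunov exponents}
\begin{equation}\label{lyap}
\gamma(q)=\lim_{t\to\infty}\frac{\log\E\,u(t,x)^q}{t}
\end{equation}
exist and are equal to $\ell^4(q^3-q)/24$. The formula goes back to Kardar \cite{Kardar}. See \cite{BC,XChen} for integer orders and \cite{DT,GL} for all positive orders.

The study of intermittency for nonlinear Lipschitz $\sigma$ was initiated by Foondun and Khoshnevisan \cite{FK}, who showed that the moments grow exponentially if $\sigma(z)/z$ is bounded away from zero. There are no exact formulas in this setting, and the theory has been developed with the upper and lower limits in \eqref{lyap}; see e.g.~\cite{FK,Khosh,CD}. Bounds on these limits come from comparing the moments with those of two linear equations (\cite{JKM,CK}). To our knowledge, it has remained open whether the limit \eqref{lyap} always exists.

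In this paper we answer this question in the negative. For every $\eps\in(0,1)$ there is a coefficient $\sigma$, smooth on $[0,\infty)$ and with $|\sigma'-1|\le2\eps$, such that for every $q>1$
\begin{equation}\label{osc}
\frac{\log\E\,u(t,x)^q}{t}=\frac{q^3-q}{24}\,\big(1+\eps\sin\log\log t\big)^4+o(1),\quad\text{as }t\to\infty .
\end{equation}
This is a special case of a complete description of the growth of moments for coefficients $\sigma(z)=zL(z)$ with $L$ slowly varying and bounded away from zero. Let $\varphi:[0,\infty)\to[1,\infty)$ be the inverse function of $q\mapsto q^3-q$. We show that \textit{the exponent of order $q>1$ exists and equals $\gamma$ if and only if}
\begin{equation}\label{crit}
\frac1H\int_0^H\varphi\left(\frac{24\gamma}{L(e^h)^4}\right)dh\to q,\quad\text{as }H\to\infty
\end{equation}
(see Theorem \ref{thm:crit} below). If the exponent exists for infinitely many orders, then $L$ has a limiting distribution $\pi$ on the logarithmic scale. In that case it exists for all $q>1$ and solves
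\begin{equation}\label{mix}
\int\varphi\left(\frac{24\gamma(q)}{\ell^4}\right)\pi(d\ell)=q
\end{equation}
(see Theorem \ref{thm:dich}). Thus the inverse function of $\gamma$ is a mixture of the inverse functions belonging to the linear equations. Unless $\pi$ is degenerate, $\gamma$ is not the exponent of any linear equation.

Informally, the reason is the following. Moments are carried by rare high peaks, and a peak of height $e^h$ evolves almost as in the linear equation with $\ell=L(e^h)$. The time it needs to climb from $e^h$ to $e^{h+dh}$ has Laplace transform roughly $\exp\{-\varphi(24\lambda/\ell^4)\,dh\}$ at the point $\lambda$. The peak has to pass through all intermediate heights, and so these transforms multiply. This use of passage times is familiar from one-dimensional motion in a random medium (\cite{GF,CGZ}). Here the part of the medium is played by the values of $L$.

Section \ref{sec2} contains the definitions and assumptions. In Section \ref{sec3} we approximate the equation at large heights by a linear one and derive the estimates needed for the latter. In Section \ref{sec4} we obtain the upper tail and the moments of the solution, prove the two existence theorems and give examples.

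\section{Lyapunov exponents}\label{sec2}

We make the following assumptions throughout.
\begin{itemize}
\item[(A1)] The function $\sigma$ is Lipschitz with constant $\ell_+$, and $\sigma(0)=0$.
\item[(A2)] The function $L(z)=\sigma(z)/z$, $z>0$, is slowly varying at infinity, and $\ell_-:=\inf L>0$.
\item[(A3)] The initial function $u_0$ is deterministic and continuous, and $0<\inf u_0\le\sup u_0<\infty$.
\end{itemize}
The solution is then nonnegative, so only the values of $\sigma$ on $[0,\infty)$ matter. Note that $\ell_-\le L\le\ell_+$.

\begin{definition}
The \textbf{upper} and \textbf{lower Lyapunov exponents} of order $q$ are
\[
\overline\gamma(q)=\limsup_{t\to\infty}\frac{\log\E\,u(t,x)^q}{t},\qquad
\underline\gamma(q)=\liminf_{t\to\infty}\frac{\log\E\,u(t,x)^q}{t}.
\]
If they are equal, we say that $\gamma(q)$ \textbf{exists}.
\end{definition}

All asymptotic statements about $u(t,x)$ below hold uniformly in $x$. The choice of $x$ in the definition is therefore immaterial. For the linear equation we rely on the following result of Ghosal and Lin \cite{GL}, which builds on the work of Das and Tsai \cite{DT}.

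\begin{theorem}[\cite{GL}]\label{thm:GL}
Let $v$ solve \eqref{she} with $\sigma(z)=z$ and $v(0,\cdot)\equiv1$. Then for every $q>0$
\[
\lim_{t\to\infty}\frac{\log\E\,v(t,0)^q}{t}=\kappa(q):=\frac{q^3-q}{24}.
\]
\end{theorem}

\begin{remark}\label{rem:JKM}
For integers $k\ge2$, the moment comparison principle of \cite{JKM} gives
\[
(\inf L)^4\,\kappa(k)\le\underline\gamma(k)\le\overline\gamma(k)\le(\sup L)^4\,\kappa(k).
\]
We will not use these bounds. Relation \eqref{osc} shows that a single nonlinear equation can attain both.
\end{remark}

We now introduce the deterministic quantities that appear in the results. For $h\ge0$ and $\lambda\ge0$ let
\[
a(h)=\frac{L(e^h)^4}{24},\qquad q_\lambda(h)=\varphi\left(\frac{\lambda}{a(h)}\right),\qquad
y_\lambda(h)=a(h)\big(3q_\lambda(h)^2-1\big)=\frac1{\partial_\lambda q_\lambda(h)} .
\]
If $\ell=L(e^h)$, then
\begin{equation}\label{dict}
\ell^4\kappa\big(q_\lambda(h)\big)=\lambda,\qquad \ell^4\kappa'\big(q_\lambda(h)\big)=y_\lambda(h).
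\end{equation}
The function $a$ is continuous with values in $[a_-,a_+]$, where $a_\pm=\ell_\pm^4/24$. By the uniform convergence theorem for slowly varying functions (\cite[Theorem 1.2.1]{BGT}),
\begin{equation}\label{uct}
\sup_{|k|\le K}|a(h+k)-a(h)|\to0\quad\text{as }h\to\infty,\ \text{for every }K>0.
\end{equation}
For fixed $\lambda$ the same holds for $q_\lambda$ and $y_\lambda$. Moreover, $y_\lambda(h)$ increases with $\lambda$, $y_0=2a$, and $\inf_hy_\lambda(h)\to\infty$ as $\lambda\to\infty$.

Let
\[
\Lambda(\lambda,H)=\int_0^Hq_\lambda(h)\,dh .
\]
This function is increasing and concave in $\lambda$, and its first two derivatives in $\lambda$ are bounded by a constant times $H$. Define $H_\lambda(t)$ for $t\ge0$, and $\lambda_q(H)$ for $q>1$ and $H>0$, as the unique solutions of
\[
\partial_\lambda\Lambda\big(\lambda,H_\lambda(t)\big)=t,\qquad \Lambda\big(\lambda_q(H),H\big)=qH .
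\]
Thus $H_\lambda(0)=0$ and $H_\lambda'(t)=y_\lambda(H_\lambda(t))$. The function $\lambda_q$ is continuous and takes values between $a_-(q^3-q)$ and $a_+(q^3-q)$. Since $H^{-1}\partial_\lambda\Lambda$ is bounded and bounded away from zero for $\lambda$ in bounded sets, condition \eqref{crit} is equivalent to $\lambda_q(H)\to\gamma$.

\section{The stochastic heat equation}\label{sec3}

\subsection{Preliminaries}

Let $G_t(x)=(2\pi t)^{-1/2}e^{-x^2/(2t)}$ and let $(\mathcal F_t)$ be the filtration of the noise. We write $u^f$ for the mild solution of \eqref{she} with initial function $f$, that is
\[
u^f(t,x)=(G_t*f)(x)+\int_0^t\!\!\int_\R G_{t-s}(x-y)\,\sigma\big(u^f(s,y)\big)\,W(ds,dy).
\]
We use the following standard facts (\cite{Walsh,Mueller,Shiga}). If $f$ is continuous and of subexponential growth, there is a unique continuous solution. It is a Markov process with values in the space of such functions, and its law is covariant under translations in $x$. The \textit{comparison principle} holds: if $0\le f\le g$, then $0\le u^f\le u^g$ almost surely.

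Let $\|\cdot\|_r$ denote the norm in $L^r(\PP)$. For a random field $f$ on $\R$ put
\[
N_r(f)=\sup_{x\in\R}e^{-|x|}\|f(x)\|_r,\qquad
[f]=\sup_{|x|\le1}|f(x)|+\sup_{|x|,|x'|\le1,\ x\ne x'}\frac{|f(x)-f(x')|}{|x-x'|^{1/4}} .
\]
The letters $C$ and $c$ denote positive constants that may change from line to line. The first lemma is a routine stability estimate. We include the proof since we need the dependence on $T$.

\begin{lemma}\label{lem:stab}
Let $r\ge8$. For $i=1,2$, let $u_i$ solve \eqref{she} with the same noise, with a coefficient $\sigma_i$ satisfying {\rm(A1)}, and with an initial field $f_i$ that is independent of the noise and has $N_r(f_i)<\infty$. Put $D=u_1-u_2$ and, for $T\ge1$,
\[
\delta=N_r(f_1-f_2)+\sup_{s\le T}N_r\big((\sigma_1-\sigma_2)(u_2(s,\cdot))\big).
\]
Then there is $C=C(r,\ell_+)$ such that
\[
\sup_{s\le T}N_r\big(D(s,\cdot)\big)+\big\|[D(T,\cdot)]\big\|_r\le Ce^{CT}\delta .
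\]
\end{lemma}

\begin{proof}
For $s\le T$ we have
\begin{equation}\label{integrand}
\|\sigma_1(u_1(s,y))-\sigma_2(u_2(s,y))\|_r\le e^{|y|}\big(\ell_+N_r(D(s,\cdot))+\delta\big).
\end{equation}
The heat kernel satisfies
\[
\int G_t(x-y)e^{|y|}dy\le2e^{t/2}e^{|x|},\qquad \int G_t(x-y)^2e^{2|y|}dy\le t^{-1/2}e^{t}e^{2|x|}.
\]
The function $d(t)=e^{-t}N_r(D(t,\cdot))^2$ is locally bounded by the Picard construction of the solutions. The Burkholder and Minkowski inequalities give
\[
d(t)\le C\delta^2+C\int_0^t(t-s)^{-1/2}d(s)\,ds,\qquad t\le T .
\]
Multiply by $e^{-\beta t}$, where $C\sqrt{\pi/\beta}=1/2$, and take the supremum over $t\le T$. This yields $d(t)\le2C\delta^2e^{\beta t}$ and bounds the first term.

For $x,x'\in[-1,1]$ and $T\ge1$,
\begin{align*}
\int|G_T(x-y)-G_T(x'-y)|\,e^{|y|}dy&\le Ce^{CT}|x-x'|,\\
\int_0^T\!\!\int\big(G_s(x-y)-G_s(x'-y)\big)^2e^{2|y|}dy\,ds&\le Ce^{CT}|x-x'| .
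\end{align*}
The second bound holds because the inner integral is at most $Ce^{Cs}\min\{s^{-1/2},|x-x'|^2s^{-3/2}\}$. Using \eqref{integrand} again, we get $\|D(T,x)-D(T,x')\|_r\le Ce^{CT}\delta|x-x'|^{1/2}$. Since $1/2-1/r>1/4$, Kolmogorov's continuity theorem bounds the second term.
\end{proof}

Taking $u_2\equiv0$ in Lemma \ref{lem:stab} gives moment bounds for a single solution. Let $v_\ell^f$ denote the solution of \eqref{she} with coefficient $z\mapsto\ell z$ and initial function $f$. The next lemma says that at a large height $m$ the equation is close to the linear one with $\ell=L(m)$.

\begin{lemma}\label{lem:approx}
There are numbers $\eta_m$, with $\eta_m\to0$ as $m\to\infty$, for which the following holds. Let $f$ and $g$ be deterministic, continuous and nonnegative, with $f\le1$ and $g$ of polynomial growth. Then for $r\ge8$, $T\ge1$, $m\ge1$ and $z\in\R$,
\[
\Big\|\sup_{|x-z|\le1}\big|m^{-1}u^{mg}(T,x)-v^f_{L(m)}(T,x)\big|\Big\|_r
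\le Ce^{CT}\Big(\sup_xe^{-|x-z|}|g(x)-f(x)|+\eta_m\Big),
\]
where $C=C(r,\ell_+)$.
\end{lemma}

\begin{proof}
By translation we may take $z=0$. The field $m^{-1}u^{mg}$ solves \eqref{she} with initial function $g$ and coefficient $\sigma_m(b)=\sigma(mb)/m$, which satisfies (A1). Put
\[
\eta_m=\sup_{b>0}\frac{|\sigma_m(b)-L(m)b|}{1+b^2}=\sup_{b>0}\frac{b\,|L(mb)-L(m)|}{1+b^2}.
\]
For $A>1$, the supremum over $b\notin[1/A,A]$ is at most $\ell_+/A$. The supremum over $[1/A,A]$ tends to zero by the uniform convergence theorem. Hence $\eta_m\to0$.

Write $v=v^f_{L(m)}$, and recall that $v\ge0$. Lemma \ref{lem:stab} with $u_2\equiv0$, applied to the translates of $f$, gives $\|v(s,y)\|_{2r}\le Ce^{CT}$ for all $s\le T$ and $y\in\R$. Therefore
\[
\|\sigma_m(v(s,y))-L(m)v(s,y)\|_r\le Ce^{CT}\eta_m .
\]
It remains to apply Lemma \ref{lem:stab} with $u_1=m^{-1}u^{mg}$ and $u_2=v$.
\end{proof}

\subsection{The linear equation}

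The scaling of white noise gives the equality in law of random fields
\begin{equation}\label{scaling}
\big\{v^f_\ell(t,x)\big\}\overset{d}{=}\big\{v_1^{f(\cdot/\ell^2)}(\ell^4t,\ell^2x)\big\},
\end{equation}
so it is enough to consider $\ell=1$. This equation has a fundamental solution $Z(s,y;t,x)$, $s<t$, with the following properties (\cite{AKQ,AJRS}). It is almost surely jointly continuous and strictly positive, and it solves the equation in the variables $(t,x)$. It depends only on the noise in $[s,t]\times\R$, and its law is invariant under translations of space and time. Finally, for $r\ge1$,
\begin{equation}\label{green}
v_1^f(t,x)=\int Z(s,y;t,x)\,v_1^f(s,y)\,dy,\qquad \|Z(s,y;t,x)\|_r\le C(r,t-s)\,G_{t-s}(x-y).
\end{equation}

For $w>0$ let $\chi_w(x)=\max\{1-|x|/w,0\}$. We write $v$ for the solution in Theorem \ref{thm:GL} and put $I(q)=q\kappa'(q)-\kappa(q)$.

\begin{lemma}\label{lem:lin}
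Let $R\ge1$, $\eps>0$, and let $Q\subset(1,\infty)$ be compact. For all sufficiently large $T$ and all $q\in Q$,
\begin{equation}\label{linup}
\E\sup_{|x|\le R}v(T,x)^q\le e^{(\kappa(q)+\eps)T},
\end{equation}
and there is $z=z(T,q)\in\R$ such that, with $\chi=\chi_{1/R}$,
\begin{equation}\label{linlow}
\PP\Big(\inf_{|x-z|\le R}v_1^{\chi}(T,x)\ge4e^{\kappa'(q)T}\Big)\ge e^{-(I(q)+\eps)T}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{green}, $N_r(Z(0,y;1/2,\cdot))\le Ce^{-|y|}$. Lemma \ref{lem:stab}, started at time $1/2$, then shows that $\|\sup_{|x|\le1}Z(0,y;3/2,x)\|_r\le Ce^{-|y|}$. From \eqref{green}, independence and Minkowski's inequality we get, for $q\ge1$,
\[
\Big\|\sup_{|x|\le1}v(T,x)\Big\|_q\le C\,\|v(T-3/2,0)\|_q .
\]
By stationarity in $x$ and Theorem \ref{thm:GL}, $T^{-1}\log\E\sup_{|x|\le R}v(T,x)^q\to\kappa(q)$. These functions of $q$ are convex, so the convergence is uniform on $Q$. This proves \eqref{linup}.

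Now let $M_T=\int_0^1v(T,x)\,dx$. For $q\ge1$ we have $\|M_T\|_q\le\|v(T,0)\|_q$. In the other direction, \eqref{green} and the conditional Minkowski inequality give
\[
\E\big[v(T+1,0)^q\mid\mathcal F_T\big]^{1/q}\le C\int G_1(y)\,v(T,y)\,dy .
\]
Splitting the integral into unit intervals, we get $\|v(T+1,0)\|_q\le C\|M_T\|_q$. Hence $T^{-1}\log\E M_T^q\to\kappa(q)$ for all $q\ge1$.

Fix $q>1$ and let $\PP_T$ have density $M_T^q/\E M_T^q$ with respect to $\PP$. Chebyshev's inequality and the differentiability of $\kappa$ show that $T^{-1}\log M_T\to\kappa'(q)$ in $\PP_T$-probability. So for $\delta>0$ and large $T$,
\[
\PP\big(M_T\ge e^{(\kappa'(q)-\delta)T}\big)\ge\tfrac12\,e^{-q(\kappa'(q)+\delta)T}\,\E M_T^q .
\]
It follows that $\PP(M_T\ge e^{bT})\ge e^{-I(q)T-o(T)}$ whenever $0<b<\kappa'(q)$.

The functions $\chi(\cdot-j/R)$, $j\in\mathbb Z$, sum to one. By linearity $M_T=\sum_jM_{T,j}$, where $M_{T,j}$ has the law of the integral of $v_1^\chi(T,\cdot)$ over $[-j/R,1-j/R]$. The terms with $|j|>T^2$ have total expectation at most $Ce^{-cT^3}$. Applying Markov's inequality to these terms and a union bound to the others, we find $z=z(T)$ with
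\[
\PP\left(\int_z^{z+1}v_1^\chi(T,y)\,dy\ge\frac{e^{bT}}{6T^2}\right)\ge e^{-I(q)T-o(T)} .
\]
The infimum of $Z(T,y;T+1,x)$ over $y\in[z,z+1]$ and $|x-z|\le R$ is independent of $\mathcal F_T$. It is positive, and its law does not depend on $T$ or $z$. Using \eqref{green}, and then decreasing $b$ slightly, we obtain
\begin{equation}\label{linlow2}
\liminf_{T\to\infty}\frac1T\log\sup_z\PP\Big(\inf_{|x-z|\le R}v_1^\chi(T,x)\ge e^{bT}\Big)\ge-I(q),\qquad0<b<\kappa'(q).
\end{equation}
Finally, cover $Q$ by finitely many intervals $[q_1,q_2]\subset(1,\infty)$, each so short that $I(q_3)<I(q_1)+\eps$ for some $q_3>q_2$. Both $I$ and $\kappa'$ are increasing. Hence \eqref{linlow2}, with $q=q_3$ and $b\in(\kappa'(q_2),\kappa'(q_3))$, gives \eqref{linlow} on $[q_1,q_2]$.
\end{proof}

\section{Lyapunov exponents of the nonlinear equation}\label{sec4}

We first establish matching bounds for the upper tail of $u(t,x)$. By (A3) and the comparison principle, $u$ lies between two solutions started from positive constants. In the proofs of Lemmas \ref{lem:up} and \ref{lem:low} we may therefore assume that $u_0$ is constant, so that $u(t,\cdot)$ is stationary.

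\begin{lemma}\label{lem:up}
For every $\lambda>0$ and $\eps>0$ there is $C$ such that
\[
\PP\big(u(t,x)\ge e^H\big)\le C\exp\big\{(\lambda+\eps)t-\Lambda(\lambda,H)\big\},\qquad t\ge1,\ H\ge0 .
\]
\end{lemma}

\begin{proof}
Let $F(z)=z$ for $0\le z\le1$ and $F(z)=\exp\Lambda(\lambda,\log z)$ for $z\ge1$. Put $q_+=\varphi(\lambda/a_-)$. Since $1\le q_\lambda\le q_+$,
\begin{equation}\label{F1}
F(bz)\le\max\{b,b^{q_+}\}\,F(z),\qquad b,z\ge0 .
\end{equation}
By \eqref{uct}, for each $A>1$ and all sufficiently large $m$,
\begin{equation}\label{F2}
F(bm)\le2\big(1+b^{q_\lambda(\log m)}\big)F(m),\qquad0\le b\le A .
\end{equation}

Fix $r\ge\max\{8,2q_+\}$. For $T\ge2$ let $g(x)=\max\{1,x^2/T^4\}$, so that $e^{-|x|}|g(x)-1|\le e^{-T^2}$. For $m\ge1$ put
\[
Y_m=m^{-1}\sup_{|x|\le1}u^{mg}(T,x),\qquad V_m=\sup_{|x|\le1}v^1_{L(m)}(T,x).
\]
The numbers $q_\lambda(\log m)$ lie in a compact subset of $(1,\infty)$. If $T$ is large, then \eqref{linup}, \eqref{scaling} and \eqref{dict} give
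\[
\E V_m^{q_\lambda(\log m)}\le e^{(\lambda+\eps)T}\quad\text{for all }m\ge1 .
\]
By Lemma \ref{lem:approx}, $\|Y_m-V_m\|_r\le Ce^{CT}(e^{-T^2}+\eta_m)$. This is at most $1$ if first $T$ and then $m$ are large. For fixed $T$ the norms $\|Y_m\|_r$ are bounded by Lemma \ref{lem:stab}, so we can choose $A$ with $\E[Y_m^{q_+};Y_m>A]\le1$ for all $m\ge1$.

Use \eqref{F2} on $\{Y_m\le A\}$ and \eqref{F1} on the complement. We conclude that for each large $T$ there is $m_0\ge1$ such that
\begin{equation}\label{onestepup}
\E F(mY_m)\le C_1e^{(\lambda+\eps)T}F(m),\qquad m\ge m_0,
\end{equation}
where $C_1$ depends only on $q_+$.

Now let $S_j(t)=\sup_{|x-j|\le1}u(t,x)$ for $j\in\mathbb Z$, and $\Phi(t)=\E F(S_0(t))$. By Lemma \ref{lem:stab}, $\Phi$ is locally bounded on $[1,\infty)$. The numbers $b_j=\sup_{|x-j|\le1}1/g(x)$ satisfy $b_j\le1$ and $\sum_jb_j\le C_2T^2$, with $C_2$ an absolute constant. For $t\ge1$ consider the $\mathcal F_t$-measurable variable
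\[
m=\max\Big\{m_0,\ \sup_jb_jS_j(t)\Big\}.
\]
By \eqref{F1}, $F(m)\le F(m_0)+\sum_jb_jF(S_j(t))$. In particular $m$ is finite almost surely. Since $u(t,\cdot)\le mg$, the Markov property, the comparison principle and \eqref{onestepup} give
\[
\Phi(t+T)\le C_1e^{(\lambda+\eps)T}\,\E F(m)\le C_1e^{(\lambda+\eps)T}\big(F(m_0)+C_2T^2\Phi(t)\big).
\]
We may assume that $T$ was chosen with $C_1C_2T^2\le e^{\eps T}$. Iteration then gives $\Phi(t)\le Ce^{(\lambda+2\eps)t}$ for $t\ge1$. As $\eps$ is arbitrary, Markov's inequality completes the proof.
\end{proof}

For the lower bound we make a peak follow the curve $e^{H_\lambda(t)}$. Raising a peak in stages, and restarting the equation after each stage, is a device known from the study of blow-up (\cite{MS}).

\begin{lemma}\label{lem:low}
For every $\lambda>0$,
\[
\log\PP\big(u(t,x)\ge e^{H_\lambda(t)}\big)=\lambda t-\Lambda\big(\lambda,H_\lambda(t)\big)+o(t),\quad\text{as }t\to\infty .
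\]
\end{lemma}

\begin{proof}
The upper bound is contained in Lemma \ref{lem:up}. We prove the lower bound in three steps.

\medskip
\textbf{Step 1: the first peak.} We claim that there is $w\in(0,1]$ such that, with $\chi=\chi_w$, for every $B>0$ there is $t_0$ with
\begin{equation}\label{reach}
\PP\big(u(t_0,\cdot)\ge B\chi\big)>0 .
\end{equation}
Lemma \ref{lem:stab}, started at time $n$, and stationarity give $\|[u(n+1,\cdot)]\|_8\le C_0\|u(n,0)\|_8$ for all integers $n\ge0$. Choose $w$ with $C_0w^{1/4}\le1/2$. If \eqref{reach} failed for some $B$ and all $t_0$, then $\inf_{|x|\le w}u(n+1,x)\le B$ almost surely. Consequently
\[
\|u(n+1,0)\|_8\le B+w^{1/4}\big\|[u(n+1,\cdot)]\big\|_8\le B+\tfrac12\|u(n,0)\|_8 ,
\]
and the norms $\|u(n,0)\|_8$ would be bounded. However, $\E u(s,y)=u_0$, so the It\^o isometry gives
\[
\E u(t,0)^2\ge\ell_-^2u_0^2\int_0^t(4\pi s)^{-1/2}ds\to\infty .
\]
This proves the claim.

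\medskip
\textbf{Step 2: one stage.} Let $\lambda>0$ and $\eps>0$. We claim that for every sufficiently large $T_0$ there is $h_0$ with the following property. For all $T\in[T_0,2T_0]$ and $h\ge h_0$ there is $z\in\R$ such that
\begin{equation}\label{stage}
\PP\Big(u^{e^h\chi}(T,\cdot)\ge2e^{h+Ty_\lambda(h)}\chi(\cdot-z)\Big)\ge\exp\big\{-T\big(q_\lambda(h)y_\lambda(h)-\lambda+\eps\big)\big\}.
\end{equation}
Choose $R\ge\max\{1,\ell_+^2,1/(w\ell_-^2)\}$ and put $\ell=L(e^h)$. Then $\chi(\cdot/\ell^2)\ge\chi_{1/R}$. Apply \eqref{linlow} at time $\ell^4T$, with $q=q_\lambda(h)$ and with $\eps/(2\ell_+^4)$ in place of $\eps$. By \eqref{scaling} and \eqref{dict}, if $T_0$ is large, there is $z$ for which the event
\[
\inf_{|x-z|\le1}v_\ell^\chi(T,x)\ge4e^{Ty_\lambda(h)}
\]
has probability at least twice the right-hand side of \eqref{stage}.

For fixed $T_0$ this right-hand side is bounded away from zero. By Lemma \ref{lem:approx} with $f=g=\chi$, the probability that $e^{-h}u^{e^h\chi}(T,\cdot)$ and $v_\ell^\chi(T,\cdot)$ differ by more than $1$ somewhere on $[z-1,z+1]$ tends to zero as $h\to\infty$. The convergence is uniform in $z$ and in $T\in[T_0,2T_0]$. This gives \eqref{stage}.

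\medskip
\textbf{Step 3: iteration.} Fix $T_0$ and $h_0$ as in Step 2. By \eqref{uct} and the equation $H_\lambda'=y_\lambda(H_\lambda)$, we can choose $t_1$ with $H_\lambda(t_1)\ge h_0$ so that the following holds. If $s\ge t_1$, $T\in[T_0,2T_0]$, $h=H_\lambda(s)$ and $h'=H_\lambda(s+T)$, then
\[
h'\le h+Ty_\lambda(h)+\log2,\qquad Tq_\lambda(h)y_\lambda(h)\le\int_h^{h'}q_\lambda(k)\,dk+\eps T .
\]
Take $t_0$ from \eqref{reach} with $B=e^{H_\lambda(t_1)}$.

Every $s\ge T_0$ can be written as $nT$ with $n$ an integer and $T\in[T_0,2T_0]$. Apply \eqref{stage} at the heights $H_\lambda(t_1+iT)$, $0\le i<n$. The Markov property, the comparison principle and translation covariance give a deterministic point $z$ with
\begin{equation}\label{chain}
\PP\Big(u(t_0+s,\cdot)\ge e^{H_\lambda(t_1+s)}\chi(\cdot-z)\Big)\ge c\exp\big\{(\lambda-2\eps)s-\Lambda\big(\lambda,H_\lambda(t_1+s)\big)\big\},
\end{equation}
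where $c$ does not depend on $s$.

It remains to remove the shift in time. Choose $\lambda'$ with $\inf y_{\lambda'}\ge2\sup y_\lambda$. Then choose $T'\ge t_0$ so large that Step 2 applies with $(\lambda',1,T')$ in place of $(\lambda,\eps,T_0)$. For $s=t-t_0-T'$ we have
\[
H_\lambda(t)-H_\lambda(t_1+s)\le(t_0+T')\sup y_\lambda\le T'\inf y_{\lambda'} .
\]
For large $t$, one further stage of length $T'$ therefore lifts the peak in \eqref{chain} above $e^{H_\lambda(t)}$, and its probability is bounded away from zero. The numbers $\Lambda(\lambda,H_\lambda(t_1+s))$ and $\Lambda(\lambda,H_\lambda(t))$ differ by a bounded amount. By stationarity in $x$,
\[
\PP\big(u(t,x)\ge e^{H_\lambda(t)}\big)\ge c\exp\big\{(\lambda-2\eps)t-\Lambda(\lambda,H_\lambda(t))\big\}
\]
for large $t$. Since $\eps$ is arbitrary, the lemma follows.
\end{proof}

The tail estimates determine the moments. For fixed $q>1$ let
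\[
\Psi(\lambda,H,t)=\lambda t+qH-\Lambda(\lambda,H),\qquad \psi(H,t)=\inf_{\lambda\ge0}\Psi(\lambda,H,t),\qquad\Gamma_q(t)=\sup_{H\ge0}\psi(H,t).
\]

\begin{theorem}\label{thm:mom}
Suppose that {\rm(A1)--(A3)} hold. Then for every $q>1$
\[
\log\E\,u(t,x)^q=\Gamma_q(t)+o(t),\quad\text{as }t\to\infty .
\]
\end{theorem}

\begin{proof}
The function $\Psi$ is convex in $\lambda$, and $\partial_\lambda\Psi$ vanishes when $H=H_\lambda(t)$. Hence
\begin{equation}\label{saddle}
\psi(H_\lambda(t),t)=\Psi(\lambda,H_\lambda(t),t),\qquad\lambda\ge0 .
\end{equation}
As $\lambda$ runs over $[0,\infty)$, $H_\lambda(t)$ increases continuously from $H_0(t)\ge2a_-t$ to infinity. For $H\le H_0(t)$ the infimum defining $\psi$ is attained at $\lambda=0$, and $\psi(H,t)=(q-1)H$.

Choose $\lambda^*$ with $\varphi(\lambda^*/a_+)\ge q+1$. Then
\begin{equation}\label{far}
\psi(H,t)\le\Psi(\lambda^*,H,t)\le\lambda^*t-H .
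\end{equation}
It follows that $\Gamma_q(t)>0$, and that the supremum defining it is attained at some point
\begin{equation}\label{Hstar}
H^*=H^*(t)\in[H_0(t),\lambda^*t].
\end{equation}
Choose $\lambda^{**}$ with $\inf y_{\lambda^{**}}\ge\lambda^*$, so that $H_{\lambda^{**}}(t)\ge\lambda^*t$. For $H\le\lambda^*t$ the infimum defining $\psi$ is then attained in $[0,\lambda^{**}]$. Given $\eps>0$, let $\mathcal N$ be a finite set of positive numbers that is $\eps$-dense in this interval and contained in it. Below, $C_3$ denotes constants that do not depend on $\eps$ or $t$.

For $H\le\lambda^*t$ we have $|\partial_\lambda\Psi|\le C_3t$, and so $\min_{\lambda\in\mathcal N}\Psi(\lambda,H,t)\le\Gamma_q(t)+C_3\eps t$. Apply Lemma \ref{lem:up} with $\lambda\in\mathcal N$ for such $H$. For larger $H$ apply it with $\lambda^*$ and use \eqref{far}. This gives
\[
\E u(t,x)^q\le1+q\int_0^\infty e^{qH}\,\PP\big(u(t,x)\ge e^H\big)\,dH\le Ct\,e^{\Gamma_q(t)+(C_3+1)\eps t},\qquad t\ge1 .
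\]

For the lower bound, Markov's inequality and Lemma \ref{lem:low} give
\[
\log\E u(t,x)^q\ge\max_{\lambda\in\mathcal N}\Psi(\lambda,H_\lambda(t),t)-o(t).
\]
Implicit differentiation shows that $\partial_\lambda H_\lambda(t)=-y_\lambda(H_\lambda(t))\,\partial^2_\lambda\Lambda(\lambda,H_\lambda(t))$, which is $O(t)$ uniformly on $[0,\lambda^{**}]$. Hence $\lambda\mapsto\Psi(\lambda,H_\lambda(t),t)$ is Lipschitz on this interval with constant $C_3t$. By \eqref{saddle} and \eqref{Hstar}, its maximum there is $\Gamma_q(t)$. The maximum over $\mathcal N$ is therefore at least $\Gamma_q(t)-C_3\eps t$. Letting $\eps\to0$ completes the proof.
\end{proof}

We can now decide when the exponent of a given order exists.

\begin{theorem}\label{thm:crit}
Suppose that {\rm(A1)--(A3)} hold and let $q>1$. Then
\[
\overline\gamma(q)=\limsup_{H\to\infty}\lambda_q(H),\qquad\underline\gamma(q)\ge\liminf_{H\to\infty}\lambda_q(H).
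\]
The exponent $\gamma(q)$ exists and equals $\gamma$ if and only if $\lambda_q(H)\to\gamma$, that is, if and only if \eqref{crit} holds.
\end{theorem}

\begin{proof}
For $H>0$ we have
\[
\psi(H,t)\le\Psi(\lambda_q(H),H,t)=\lambda_q(H)\,t ,
\]
with equality when $t=t(H):=\partial_\lambda\Lambda(\lambda_q(H),H)$. The function $t(H)$ is continuous, and $t(H)/H$ is bounded and bounded away from zero. In particular $t(H)$ takes every positive value. With $H^*$ from \eqref{Hstar} we get
\begin{equation}\label{squeeze}
\lambda_q(H)\le\frac{\Gamma_q(t)}{t}\le\lambda_q(H^*(t))\quad\text{whenever }t=t(H).
\end{equation}
Here both $H$ and $H^*(t)$ lie between two positive multiples of $t$. Together with Theorem \ref{thm:mom}, this proves the two displayed assertions and the sufficiency of the condition.

Conversely, suppose that $\Gamma_q(t)/t\to\gamma$. Then $\gamma=\limsup\lambda_q(H)>0$, and \eqref{squeeze} forces $\lambda_q(H^*)\to\gamma$. Hence
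\begin{equation}\label{nec}
\Lambda(\gamma,H^*)=qH^*+o(t).
\end{equation}
It follows that $\Psi(\gamma,H^*,t)=\gamma t+o(t)=\psi(H^*,t)+o(t)$. In other words, $\gamma$ minimizes $\Psi(\cdot,H^*,t)$ up to an error $o(t)$. Since $|\partial_\lambda^2\Psi(\cdot,H^*,t)|\le Ct$, Taylor's formula gives, for $0<\delta<\gamma$,
\[
-o(t)\le\Psi(\gamma\pm\delta,H^*,t)-\Psi(\gamma,H^*,t)\le\pm\delta\,\partial_\lambda\Psi(\gamma,H^*,t)+C\delta^2t .
\]
As $\delta$ is arbitrary,
\[
\partial_\lambda\Psi(\gamma,H^*,t)=t-\int_0^{H^*}\frac{dh}{y_\gamma(h)}=o(t),
\]
and so $H^*=H_\gamma(t)+o(t)$. Relation \eqref{nec} thus remains true with $H_\gamma(t)$ in place of $H^*$. The function $H_\gamma$ maps $[0,\infty)$ onto itself and is comparable to $t$. We conclude that $\Lambda(\gamma,H)/H\to q$, which is \eqref{crit}.
\end{proof}

For $H>0$ let $\pi_H$ be the distribution of $L(e^{UH})$, where $U$ is uniform on $[0,1]$. This is a probability measure on $[\ell_-,\ell_+]$.

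\begin{theorem}\label{thm:dich}
Suppose that {\rm(A1)--(A3)} hold. The following are equivalent:
\begin{itemize}
\item[\rm(i)] $\gamma(q)$ exists for infinitely many $q>1$;
\item[\rm(ii)] $\gamma(q)$ exists for every $q>1$;
\item[\rm(iii)] $\pi_H$ converges weakly to a probability measure $\pi$ as $H\to\infty$.
\end{itemize}
In this case $\gamma(q)$ is the unique solution of \eqref{mix}.
\end{theorem}

\begin{proof}
For a probability measure $\pi$ on $[\ell_-,\ell_+]$ put
\[
Q_\pi(\lambda)=\int\varphi(24\lambda/\ell^4)\,\pi(d\ell).
\]
This is an increasing bijection from $[0,\infty)$ to $[1,\infty)$, and $\Lambda(\lambda,H)/H=Q_{\pi_H}(\lambda)$. By Theorem \ref{thm:crit}, (iii) implies (ii) and \eqref{mix}. Clearly (ii) implies (i).

Assume (i), and let $\pi$ and $\pi'$ be weak limit points of $\pi_H$. By compactness it is enough to show that $\pi=\pi'$. Whenever $\gamma(q)$ exists, Theorem \ref{thm:crit} gives
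\[
Q_\pi(\gamma(q))=q=Q_{\pi'}(\gamma(q)).
\]
So $Q_\pi$ and $Q_{\pi'}$ agree on an infinite set, which has an accumulation point in $[0,\infty]$.

The function $\varphi$ extends analytically to a neighborhood of $[0,\infty)$. For large $b$ we also have $\varphi(b)=b^{1/3}\widetilde\varphi(b^{-2/3})$, where $\widetilde\varphi(s)$ is the solution of $\widetilde\varphi^{\,3}-s\widetilde\varphi=1$ with $\widetilde\varphi(0)=1$. This solution is analytic near $s=0$. Since $\pi$ has compact support in $(0,\infty)$, the function $Q_\pi$ is analytic near $[0,\infty)$, and $\lambda^{-1/3}Q_\pi(\lambda)$ is an analytic function of $\lambda^{-2/3}$ near zero. The same holds for $\pi'$. Whether the accumulation point is finite or infinite, it follows that $Q_\pi=Q_{\pi'}$.

The function $s=\varphi(b)-1$ solves $s(1+s)(2+s)=b$. By Lagrange inversion, the coefficient of $b^n$ in $\varphi(b)$, for $n\ge1$, is $1/n$ times the coefficient of $s^{n-1}$ in $(1+s)^{-n}(2+s)^{-n}$. The latter is a sum of nonzero terms of sign $(-1)^{n-1}$, so it does not vanish. Comparing the Taylor series of $Q_\pi$ and $Q_{\pi'}$ at zero, we get
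\[
\int\ell^{-4n}\,\pi(d\ell)=\int\ell^{-4n}\,\pi'(d\ell),\qquad n\ge1 .
\]
A compactly supported measure is determined by its moments, and hence $\pi=\pi'$.
\end{proof}

In each of the following examples the derivative of $h\mapsto L(e^h)$ is bounded and tends to zero as $h\to\infty$. Thus $L$ is slowly varying and $\sigma(z)=zL(z)$ is Lipschitz on $[0,\infty)$.

\begin{example}\label{ex:none}
Let $0<\eps<1$ and
\[
L(z)=1+\eps\sin\big(\log\log\log(z+16)\big).
\]
Then $\sigma$ is smooth on $[0,\infty)$ and $|\sigma'-1|\le2\eps$. For each $\delta\in(0,1)$, the oscillation of $a$ over $[\delta H,H/\delta]$ tends to zero as $H\to\infty$. Hence $\lambda_q(H)=a(H)(q^3-q)+o(1)$, and \eqref{squeeze} gives $\Gamma_q(t)/t=a(t)(q^3-q)+o(1)$. By Theorem \ref{thm:mom} this is \eqref{osc}. In particular, for every $q>1$,
\[
\underline\gamma(q)=(1-\eps)^4\,\frac{q^3-q}{24}<(1+\eps)^4\,\frac{q^3-q}{24}=\overline\gamma(q).
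\]
\end{example}

\begin{example}\label{ex:all}
Let $L(z)=2+\sin\sqrt{\log(z+e)}$. This function has no limit at infinity, but $\pi_H$ converges to the law $\pi$ of $2+\sin\Theta$, where $\Theta$ is a uniformly distributed angle. So the exponents of all orders $q>1$ exist. From \eqref{mix},
\[
\lim_{q\downarrow1}\frac{\gamma(q)}{\kappa(q)}=\left(\int\ell^{-4}\,\pi(d\ell)\right)^{-1},\qquad
\lim_{q\to\infty}\frac{\gamma(q)}{\kappa(q)}=\left(\int\ell^{-4/3}\,\pi(d\ell)\right)^{-3}.
\]
By Jensen's inequality the second limit is strictly larger than the first, for this and for every other nondegenerate $\pi$. Therefore no linear equation has the same exponents.
\end{example}

\begin{example}
Let $\gamma_2$ be the exponent of order two in Example \ref{ex:all}, and define $\ell_0>0$ by $\ell_0^4\kappa(2)=\gamma_2$. For $n\ge2$ and $h\in[n!+n,(n+1)!]$, let $L(e^h)$ be as in Example \ref{ex:all} if $n$ is odd, and equal to $\ell_0$ if $n$ is even. Interpolate linearly in $h$ between these intervals, and put $L(e^h)=\ell_0$ for $h\le4$.

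Every limit point of $\pi_H$ is a mixture of the point mass at $\ell_0$ and the measure $\pi$ of Example \ref{ex:all}. Hence \eqref{crit} holds with $q=2$ and $\gamma=\gamma_2$. On the other hand, both of these measures are limit points, so $\pi_H$ does not converge. By Theorems \ref{thm:crit} and \ref{thm:dich}, $\gamma(2)$ exists, but $\gamma(q)$ exists for only finitely many $q>1$.
\end{example}

\begin{remark}
Example \ref{ex:none} settles the general existence question: the Lipschitz condition and a linear lower bound on $\sigma$ do not imply that $\gamma(q)$ exists for any $q>1$. The criterion \eqref{crit} and the formula \eqref{mix} depend on the slow variation of $L$, which makes the equation asymptotically linear at each height. We do not obtain a criterion for coefficients without this property.
\end{remark}

\end{document}
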